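\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsmath,amssymb,xspace}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fA}{\mathcal{A}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\sinn}{\Sigma_{\mathrm{in}}}
\newcommand{\sout}{\Sigma_{\mathrm{out}}}
\newcommand{\local}{$\mathsf{LOCAL}$\xspace}
\DeclareMathOperator{\tow}{tow}

\begin{document}

\title{A Short Proof of the Distributed Complexity Gap\\ Below $\log^* n$ on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grunau, Rozho\v{n}, and Brandt [PODC 2022] showed that a locally checkable labeling (LCL) problem on bounded-degree trees that is solvable in $o(\log^* n)$ rounds of the \local model is solvable in $O(1)$ rounds. We give a short, self-contained proof of the full theorem, covering input labels, irregular trees, and randomized algorithms. The proof has two steps:
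\begin{enumerate}
    \item If a free group is colored by a local function of independent random seeds, then some color fills a given ball with probability at least the inverse of a tower. This takes a single induction.
    \item A fast algorithm on trees defines such a coloring, in which the colors are deterministic algorithms. The color given by the first step is the constant-time algorithm.
\end{enumerate}
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the \local model of distributed computing \cite{Linial}, each node of a graph chooses its output after inspecting a neighborhood of itself, and the cost of an algorithm is the radius of that neighborhood. The complexity theory of this model centers on locally checkable labeling problems (LCLs) \cite{NS}. These are the problems on bounded-degree graphs that can be specified by a finite list of allowed local patterns; coloring and maximal matching are examples. A recurring finding is that whole ranges of complexities contain no LCL at all.

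\paragraph*{Below $\log^* n$}
The lowest such range lies just above constant time. A Ramsey argument of Naor and Stockmeyer \cite{NS}, in the quantitative form of Chang and Pettie \cite{CP}, speeds up any $o(\log\log^* n)$-round algorithm for an LCL to $O(1)$ rounds. The argument involves a tower of exponentials whose height is the \emph{number of nodes} that the algorithm sees. On general graphs the resulting gap cannot be widened \cite{BHKLOS}. To reach $o(\log^* n)$ on trees, one needs a tower whose height is proportional to the \emph{radius}.

\subsection{Main Contribution: A Short Proof of the Gap on Trees}

We give a new proof of the following theorem of Grunau, Rozho\v{n}, and Brandt \cite[Theorems 1.1 and 3.11]{GRB}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
\label{thm:informal}
On trees of bounded degree, an LCL that has a deterministic or randomized $o(\log^* n)$-round algorithm also has a deterministic $O(1)$-round algorithm.
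\end{theorem}

The only previous proof of the full statement that we know of is the one in \cite{GRB}. It converts the LCL to a node-edge-checkable form, passes from trees to forests, and builds a sequence of new LCLs with two round elimination operators. It then tracks node and edge failure probabilities along the sequence, over all possible topologies and inputs beyond a node's view. Finally, it derandomizes a $0$-round algorithm for the last problem and translates that algorithm back through the sequence.

Our proof never transforms the problem, so it needs no normal form, no forests, no problem sequence, and no translation back. What remains of round elimination is one induction about colorings, in which inputs, degrees, and constraints do not appear. The proof relies on no earlier result about the \local model and on no Ramsey theorem.

\paragraph*{Our method, in a nutshell}
Identifiers let the nodes orient every edge. A tree with port numbers and oriented edges embeds into the Cayley tree of a free group $F$, canonically up to translation. We therefore attach the random bits to the elements of $F$, \emph{before} any input tree is chosen.

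Now take a $T$-round randomized algorithm $\fA$. The random bits around an element $g\in F$ determine what $\fA$ would answer on every possible neighborhood placed at $g$. This table of answers is itself a deterministic $T$-round algorithm, and we regard it as the color of $g$. We show that there is a table $a$ such that, with probability at least the inverse of a tower of height $O(T+1)$, all elements within the checking radius of the identity have color $a$. If $T=o(\log^* n)$, this is larger than the failure probability of $\fA$. Hence $a$ makes no mistakes: $\fA$ would repeat any mistake of $a$ too often.

To find the color $a$, we shrink the region that the coloring reads \emph{in one direction at a time}. A step in one direction is about as simple as a step of the classical lower bound on a directed path, and a constant number of steps reduces the radius by one.

\paragraph*{Further related work}
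Several ingredients come from earlier work. Replacing a color by the set of colors that are possible, or likely, given a smaller view is the idea of Linial \cite{Linial} and Naor \cite{Naor}. Our induction is modeled on its presentation by Holroyd, Schramm, and Wilson \cite[Proposition 5]{HSW} for the group $\mathbb{Z}$. Alon and Feldheim \cite{AF} bound the probability of a monochromatic interval in $\mathbb{Z}$.

Closest to our first step is the lower bound for weak coloring by Balliu, Hirvonen, Olivetti, and Suomela \cite{BHOS}. They also work on Cayley trees of free groups, and Lemma~\ref{lem:ball} is in essence a form of their bound. They prove it by alternating between a node problem and an edge problem, and they deduce the gap for homogeneous LCLs, which have no inputs and only need to be solved where the tree is regular.

Using tables of answers as colors is standard in the Ramsey approach \cite{NS,CP}, and it appears in the results of \cite{GRB} on volume complexity and on grids. Running an algorithm with a fixed, false value of $n$ is also standard \cite{CKP,GRB}. For algorithms that already run in constant time, G\"o\"os, Hirvonen, and Suomela \cite{GHS} replace identifiers by port numbers and an orientation. Reznik \cite{Reznik} likewise turns constant-time algorithms into tables on a free group, in his proof that constant-time solvability on trees is undecidable.

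Our contribution consists of the induction in one direction at a time, and of the observation that a monochromatic ball of tables yields the whole of Theorem~\ref{thm:informal}.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:gap} contains the proof of Theorem~\ref{thm:informal}.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $\tow_0(x)=x$, and $\tow_{h+1}(x)=2^{\tow_h(x)}$. Then $\log^* n$ is the least $h$ with $n\le\tow_h(1)$.

Input trees have maximum degree at most a fixed constant $\Delta$. A \emph{half-edge} is a node together with an incident edge. The half-edges at a node $v$ are numbered by \emph{ports} $1,\dots,\deg(v)$, and each carries an input label from a finite set $\sinn$. The \emph{view} $B_G(v,R)$ of radius $R$, with center $v$, consists of the nodes of $G$ within distance $R$ of $v$, the edges between them, and all half-edges at these nodes with their ports and inputs. It has at most $(\Delta+1)^R$ nodes. We identify isomorphic views.

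\subsection{\local Model and LCL Problems}

We work in the setting of \cite{GRB}.

\begin{definition}[LCL problem]
An LCL $\Pi=(\sinn,\sout,r,\fP)$ is given by finite sets of input and output labels, a radius $r$, and a finite list $\fP$ of labeled neighborhoods. A labeling of the half-edges of $G$ by $\sout$ is \emph{correct at $v$} if $B_G(v,r)$, with its input and output labels, is isomorphic to a member of $\fP$. It is a \emph{solution} if it is correct at every node.
\end{definition}

We write the output of a node as an element of $\sout^\Delta$. Entry $i$ is the label at port $i$, and surplus entries are ignored.

\begin{definition}[\local model]
A $T(n)$-round algorithm $\fA$ consists of a measurable function $\fA_n$ for each $n$. In an $n$-node tree $G$, the output of $v$ is obtained by applying $\fA_n$ to $B_G(v,T(n))$ and the values held by the nodes of this view. For a \emph{deterministic} algorithm, these values are distinct identifiers from $[n^\kappa]$, for a constant $\kappa\ge1$, and the output must always be a solution. For a \emph{randomized} algorithm, they are independent random bit strings, and on each tree the output must be a solution with probability at least $1-1/n$.
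\end{definition}

As usual, a problem that has an algorithm is understood to have a solution on every tree. This is automatic for $n\ge2$, and for $n=1$ there is nothing to label.

\subsection{Colorings of Free Groups}

Let $F$ be the free group on $k\ge1$ generators, with identity $1$. The generators and their inverses are the $2k$ \emph{letters}. Joining $g$ to $gs$, for every $g\in F$ and every letter $s$, turns $F$ into a tree, on which left multiplications act as automorphisms. Deleting an edge splits this tree into two \emph{sides}. We write $B_R$ for the set of elements whose reduced word has length at most $R$.

Let $(\omega(g))_{g\in F}$ be independent, identically distributed random variables, which we call \emph{seeds}. Their common distribution is arbitrary.

\begin{definition}[Coloring with a window]
Let $W\subseteq F$ be finite. A \emph{$c$-coloring with window $W$} is a family of random variables
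\[
    \chi(g)=\Phi\bigl((\omega(gw))_{w\in W}\bigr),\qquad g\in F,
\]
where $\Phi$ is a measurable function into a set of $c$ colors.
\end{definition}

Thus $g$ reads the seeds in $gW$. Neighbors are allowed to have the same color. The distribution of $\chi$ is invariant under left multiplication, and any finite superset of a window is again a window.

\section{The \local Model Gap on Trees}
\label{sec:gap}

In Section~\ref{subsec:balls} we find monochromatic balls in colorings of $F$. In Section~\ref{subsec:tables} we apply this to the coloring defined by an algorithm, and in Section~\ref{subsec:proof} we deduce the theorem.

\subsection{Monochromatic Balls}
\label{subsec:balls}

We use windows that grow in one direction at a time. For a sequence $\sigma$ of letters, let $W_\sigma\subseteq F$ be the set of products of subsequences of $\sigma$. That is,
\[
    W_{\emptyset}=\{1\},\qquad W_{s\sigma}=W_\sigma\cup sW_\sigma .
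\]
If $\sigma$ runs through the list of all letters $R$ times, then it has length $2kR$ and $B_R\subseteq W_\sigma$. We need one more property of these windows.

\begin{lemma}
\label{lem:window}
Let $W=W_\sigma$, and let $h$ lie on the same side of the edge $\{g,gs\}$ as $g$. Then $hW$ is disjoint from $gsW\setminus gW$.
\end{lemma}
\begin{proof}
The set $W^{-1}$ is connected in the tree $F$. This follows by induction, since passing from $W_\tau^{-1}$ to $W_{t\tau}^{-1}=W_\tau^{-1}\cup W_\tau^{-1}t^{-1}$ only adds neighbors. If $x\in hW\cap gsW$, then the connected set $xW^{-1}$ contains $h$ and $gs$. It therefore contains $g$, which means that $x\in gW$.
\end{proof}

The next lemma is the core of the proof. Its point is that the same color works in every direction.

\begin{lemma}
\label{lem:edges}
Let $\chi$ be a $c$-coloring with window $W_\sigma$, where $\sigma$ has length $m$. Then there is a color $a$ such that, for every letter $t$,
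\[
    \Pr[\chi(1)=\chi(t)=a]\ \ge\ 1/\tow_{2m+2}(c).
\]
\end{lemma}
\begin{proof}
We use induction on $m$, for all $c$ at once. If $m=0$, the colors are independent and identically distributed, and a most likely color gives probability at least $1/c^2\ge1/\tow_2(c)$.

Let $m\ge1$. Write $\sigma=s\tau$ with $s$ a letter, and put
\[
    W=W_\tau,\qquad M=\tow_{2m}(2^c)=\tow_{2m+1}(c),\qquad \eta=\frac1{cM}.
\]
The color $\chi(g)$ depends on the seeds in $gW$ and on those in $gsW\setminus gW$. We call the latter the \emph{fresh} seeds of $g$. Averaging over the fresh seeds, define the set of likely colors
\[
    S(g)=\bigl\{a:\ \Pr[\chi(g)=a\mid \text{the seeds in } gW]\ge\eta\bigr\}.
\]
Then $S$ is a $2^c$-coloring with window $W$. By induction, there is a set $A$ of colors such that, for every letter $t$, the event
\[
    E_t=\{S(1)=S(t)=A\}
\]
has probability at least $1/M$. By the pigeonhole principle, there is a color $a$ with
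\begin{equation}
\label{eq:choice}
    \Pr[E_s,\ \chi(1)=a]\ge\eta .
\end{equation}
The definition of $S$ gives $\Pr[a\notin S(1),\ \chi(1)=a]<\eta$. Since $S(1)=A$ on $E_s$, it follows that $a\in A$.

We show that this color works. Suppose that an event $E$ does not depend on the fresh seeds of $g$ and implies $S(g)=A$. Conditioning on all other seeds and using $a\in A$, we obtain
\begin{equation}
\label{eq:fresh}
    \Pr[E,\ \chi(g)=a]\ge\eta\Pr[E].
\end{equation}
Now fix a letter $t$. By invariance, the probability in the lemma is the same for $s^{-1}$ as for $s$, so we may assume that $t\ne s^{-1}$. We first claim that
\[
    \Pr[E_t,\ \chi(1)=a]\ge\eta/M .
\]
For $t=s$, this follows from \eqref{eq:choice}. For $t\ne s$, the elements $1$ and $t$ lie on the same side of the edge $\{1,s\}$. The event $E_t$ is determined by the seeds in $W\cup tW$, so by Lemma~\ref{lem:window} it does not depend on the fresh seeds of $1$. The claim then follows from \eqref{eq:fresh} with $g=1$.

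Next, the event $E_t\cap\{\chi(1)=a\}$ is determined by the seeds in $W\cup sW\cup tW$. As $ts$ is a reduced word, the elements $1$, $s$, and $t$ all lie on the same side of the edge $\{t,ts\}$. By Lemma~\ref{lem:window}, the event does not depend on the fresh seeds of $t$. So \eqref{eq:fresh} with $g=t$ gives
\[
    \Pr[\chi(1)=\chi(t)=a]\ \ge\ \frac{\eta^2}{M}\ =\ \frac1{c^2M^3}\ \ge\ \frac1{M^4}\ \ge\ \frac1{2^M}\ =\ \frac1{\tow_{2m+2}(c)},
\]
where we used $M\ge\tow_3(c)\ge\max\{c^2,16\}$.
\end{proof}

\begin{lemma}
\label{lem:ball}
Let $\chi$ be a $c$-coloring with window $B_T$, and let $r\ge0$. Then there is a color $a$ with
\[
    \Pr[\chi(x)=a\text{ for all }x\in B_r]\ \ge\ 1/\tow_{4k(T+r)+2}\bigl(c^{|B_r|}\bigr).
\]
\end{lemma}
\begin{proof}
Color each $g$ by the pattern $\psi(g)=(\chi(gx))_{x\in B_r}$. This is a $c^{|B_r|}$-coloring with window $B_{T+r}$. By Lemma~\ref{lem:edges} with $m=2k(T+r)$, there is a pattern $\alpha$ such that, for every letter $t$, the event $\psi(1)=\psi(t)=\alpha$ has at least the stated probability. It remains to see that $\alpha$ is constant. Let $ty\in B_r$ be a reduced word with first letter $t$. Any outcome with $\psi(1)=\psi(t)=\alpha$ shows that $\alpha_{ty}=\chi(ty)=\alpha_y$. Removing letters one by one, we get $\alpha_x=\alpha_1$ for all $x\in B_r$.
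\end{proof}

\subsection{From Algorithms to Colorings}
\label{subsec:tables}

Fix an LCL $\Pi=(\sinn,\sout,r,\fP)$. A tree or a view is \emph{oriented} if each of its edges has been given a direction, in an arbitrary way. A \emph{table} of radius $T$ is a function from oriented views of radius $T$ to $\sout^\Delta$. In other words, it is a deterministic $T$-round algorithm for oriented trees that uses neither identifiers nor the value of $n$.

\begin{lemma}
\label{lem:table}
There is an integer $C$, depending only on $\Pi$ and $\Delta$, with the following property. Fix a seed distribution, and let $\fB$ be a measurable function that maps views of radius $T$, with a seed at each node, to $\sout^\Delta$. Then there is a table $a$ of radius $T$ such that, for every oriented tree $G$ with independent seeds and every node $v$ of $G$,
\[
    \Pr[\text{$\fB$ and $a$ agree at all nodes of $B_G(v,r)$}]\ \ge\ 1/\tow_{C(T+1)}(1).
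\]
\end{lemma}
\begin{proof}
Let $F$ be the free group on the $k=\Delta^2$ generators $s_{ij}$, where $i,j\in[\Delta]$. In an oriented tree, consider an edge with port $i$ at its tail and port $j$ at its head. We read the letter $s_{ij}$ when crossing it forwards, and $s_{ij}^{-1}$ when crossing it backwards. Let $[u,w]\in F$ be the word read along the path from $u$ to $w$. This word is reduced, because two consecutive letters could cancel only if the path entered and left a node through the same port. Its length is therefore the distance from $u$ to $w$. Also $[v,u][u,w]=[v,w]$, since backtracking cancels. In particular, the map $w\mapsto[v,w]$ is injective.

Put independent seeds $\omega$ on $F$. For $g\in F$, let $\chi(g)$ be the following table:
\begin{quote}
Given an oriented view with center $u$, assign the seed $\omega(g[u,w])$ to each of its nodes $w$, and return the output of $\fB$.
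\end{quote}
Then $\chi$ is a $c$-coloring with window $B_T$, where $c$ is the number of tables. An oriented view can be described with $O(1)$ bits per node, so there are at most $\tow_2(O(T+1))$ oriented views, and $c^{|B_r|}\le\tow_3(O(T+1))\le\tow_{O(T+1)}(1)$. Hence, for a suitable $C$, Lemma~\ref{lem:ball} gives a table $a$ such that $\chi$ equals $a$ on all of $B_r$ with probability at least $1/\tow_{C(T+1)}(1)$.

Given $G$ and $v$, assign the seed $\omega([v,w])$ to each node $w$ of $G$. By injectivity, these seeds are independent. Since $[v,w]=[v,u][u,w]$, the output of $\fB$ at a node $u$ is the value of the table $\chi([v,u])$ on $B_G(u,T)$. For $u$ in $B_G(v,r)$ we have $[v,u]\in B_r$. So $\fB$ and $a$ agree at all these nodes whenever $\chi$ equals $a$ on $B_r$.
\end{proof}

\subsection{Proving the Gap}
\label{subsec:proof}

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]
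\label{thm:main}
Suppose that a deterministic or randomized algorithm solves an LCL $\Pi$ in $o(\log^* n)$ rounds on trees of maximum degree at most $\Delta$. Then, on these trees, $\Pi$ has both a deterministic and a randomized $O(1)$-round algorithm.
\end{theorem}
\begin{proof}
Let $\fA$ be the given algorithm, let $T(n)$ be its runtime, and take $C$ from Lemma~\ref{lem:table}. Fix $n_0$ such that, with $T=T(n_0)$ and $b=(\Delta+1)^{T+r+1}$,
\begin{equation}
\label{eq:n0}
    b^2\cdot\tow_{C(T+1)}(1)<n_0 .
\end{equation}
Every large $n_0$ will do, because $\log^*$ of the left-hand side is $O(T+1)=o(\log^* n_0)$.

If $\fA$ is randomized, let the seeds be random bit strings. If $\fA$ is deterministic, let them be uniform elements of $[n_0]$, used as identifiers. Let $\fB$ be the function $\fA_{n_0}$, extended by a fixed output wherever it is undefined. For every $n_0$-node tree $G$ and every node $v$,
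\begin{equation}
\label{eq:error}
    \Pr[\text{the output of $\fB$ is not correct at $v$}]\le b^2/n_0 .
\end{equation}
Indeed, in the randomized case this probability is at most $1/n_0$. In the deterministic case, the seeds in $B_G(v,T+r)$ are distinct except with probability at most $b^2/n_0$. If they are distinct, they extend to distinct identifiers on all of $G$, so the output is correct at $v$.

Let $a$ be the table that Lemma~\ref{lem:table} gives for $\fB$. We claim that its output is correct at every node $v$ of every oriented tree $G$ with at least $n_0$ nodes. This depends only on the oriented view $B_G(v,T+r)$. While $G$ has more than $n_0$ nodes, delete a node farthest from $v$ and renumber the ports of its neighbor. Since $b\le n_0$, the deleted node has distance more than $T+r+1$ from $v$, so the view is unchanged. We may thus assume that $G$ has exactly $n_0$ nodes. By Lemma~\ref{lem:table} and \eqref{eq:n0}, $\fB$ agrees with $a$ on $B_G(v,r)$ with probability greater than $b^2/n_0$. If the output of $a$ were not correct at $v$, this would contradict \eqref{eq:error}. This proves the claim.

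The deterministic algorithm is now as follows. If $n\ge n_0$, the nodes orient each edge towards its larger identifier and apply $a$, which takes $T$ rounds. If $n<n_0$, they learn the whole tree in $n_0$ rounds and output the lexicographically first solution, with half-edges ordered by identifier and port. Both $T$ and $n_0$ are constants.

This algorithm works with any distinct identifiers. To obtain a randomized algorithm, let each node use its first $\lceil3\log_2 n\rceil$ random bits as its identifier. These identifiers are distinct with probability at least $1-1/n$.
\end{proof}

\end{document}
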